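\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\def\P{\mathbb P}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\BD{{\rm BD}}
\title{The maximum measure of non-trivial $r$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $M_r(p)$ be the supremum of the $p$-biased measures of families in which any $r$ members have a common element but no element lies in all members. Put $k=\lceil p/(1-p)\rceil$ and let $r>k$. We show that $M_r(p)=\max\{p^{r-k},\,p^r(r+1-rp)\}$ for all such $p$ if $r\leq4$ or $r$ is sufficiently large, and for all $r$ if $p\leq\frac12$. For $p\leq\frac12$ we also obtain the best possible stability result, without assuming that the family is shifted. This proves two conjectures of Tokushige, and solves a problem of his for all but finitely many $r$. The proofs are based on a greedy packing procedure.
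\end{abstract}
\maketitle

\section{Introduction}
Let $r\geq2$, $0<p<1$ and $q=1-p$, and write $[n]=\{1,\ldots,n\}$. A family $\FF\subset2^{[n]}$ is $r$-wise intersecting if any $r$ of its members have a common element. It is non-trivial if, in addition, $\bigcap\FF=\emptyset$. Its measure is
\[
\mu_p(\FF):=\sum_{F\in\FF}p^{|F|}q^{n-|F|}.
\]
Let $M_r(p)$ be the supremum of $\mu_p(\FF)$ over all $n$ and all non-trivial $r$-wise intersecting $\FF\subset 2^{[n]}$.

There are two natural constructions. The first is the Brace--Daykin family
\[
\BD_r(n):=\{F\subset[n]:|F\cap[r+1]|\geq r\},
\]
which has measure $p^r(1+rq)$. For the second let
\[
k:=\lceil p/q\rceil,\quad\text{that is,}\quad \tfrac{k-1}k<p\leq\tfrac k{k+1}.
\]
Take the sets that contain $[r-k]$ and more than a fraction $\frac{k-1}k$ of the other vertices, together with the sets $[n]\setminus\{i\}$ for $i\leq r-k$. Letting $n\to\infty$ gives $M_r(p)\geq p^{r-k}$ for $r\geq k$, and $M_r(p)=1$ for $r\leq k$; see \cite[Proposition~1]{T}. So we assume $r>k$ throughout, and we have
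\[
M_r(p)\geq m_r(p):=\max\{p^{r-k},\,p^r(1+rq)\}.
\]

When does equality hold? Brace and Daykin \cite{BD} proved it for $p=\frac12$. This was extended to $p$ near $\frac12$ for $r\geq8$ in \cite{FT2006,T2008}. The case $r=k+1$ follows from \cite{FT2003}, and the case $p\leq\frac2{r+2}$ follows from the Ahlswede--Khachatrian theorem \cite{AK}. Tokushige \cite{T} proved equality for $r=3$ and all $p$. He conjectured it for all $r$ when $p\leq\frac12$ \cite[Conjecture~2]{T}, and asked whether it always holds \cite[Problem~1]{T}. Our main result answers this for all but finitely many $r$.

\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ such that, if $r\leq4$ or $r\geq r_0$, then $M_r(p)=m_r(p)$ for all $0<p\leq\frac{r-1}r$.
\end{thm}

In particular, the first case left open in \cite{T} is
\[
M_4(p)=\begin{cases}
p^3&\text{if }0<p\leq\frac14,\\
5p^4q+p^5&\text{if }\frac14\leq p\leq\frac12\text{ or }\frac{1+\sqrt{17}}8\leq p\leq\frac23,\\
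p^2&\text{if }\frac12<p\leq\frac{1+\sqrt{17}}8,\\
p&\text{if }\frac23<p\leq\frac34,\\
1&\text{if }\frac34<p<1.
\end{cases}
\]
The next result holds for every $r$, and it contains Conjecture~2 of \cite{T}.

\begin{thm}\label{thm:all}
Let $r>k$ and $r^*=\big(k+\binom k2q\big)/p$. Then
\[
M_r(p)\leq p^{r-k}\max\{1,\,1+qp^k(r-r^*)\}.
\]
In particular, $M_r(p)=m_r(p)$ if $p\leq\frac12$ or $r\leq\frac{3k+1}2$.
\end{thm}

We now turn to stability. The main theorem of \cite{T} treats $r=3$ and $\frac25\leq p\leq\frac12$. It says that a \emph{shifted} non-trivial family not contained in $\BD_3(n)$ has measure less than $\mu_p(\BD_3(n))-0.0018$. Conjecture~1 of \cite{T} predicts a positive gap for all families and all $\frac13<p\leq\frac12$. We determine the exact gap for every $r$.

\begin{thm}\label{thm:stab}
Let $r\geq3$ and $0<p\leq\frac12$. If a non-trivial $r$-wise intersecting family $\FF\subset2^{[n]}$ is not contained in any isomorphic copy of $\BD_r(n)$, then
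\begin{align*}
\mu_p(\FF)&\leq p^{r-1}\max\{1,\,1+(r-1)p^2q-q^3\}\\
&=\mu_p(\BD_r(n))-p^{r-1}q\min\{rp-1,\,(r-2)pq\}.
\end{align*}
\end{thm}

The gap is positive for $p>\frac1r$. For $r=3$ and $\frac25\leq p\leq\frac12$ it is at least $0.0192$. To see that the bound is best possible, let $m\geq3$. Let $\HH_m$ consist of the sets that contain $[r-1]$ and meet $[r+m-1]\setminus[r-1]$, together with the sets that miss exactly one vertex of $[r+m-1]$. This family satisfies the hypotheses, and
\[
\mu_p(\HH_m)=p^{r-1}\big(1-q^m+(r-1)qp^{m-1}\big).
\]
Now take $m=3$, or let $m\to\infty$.

We mention some related work. At $p=\frac12$, stability results of this kind go back to Frankl \cite{F1991}, and we claim no novelty for that value. See \cite{Tstrong} for $3$-wise $t$-intersecting families with $t$ large, and \cite{FW} for uniform families. If $q\to0$ and $rq\to\lambda>1$, then $m_r(p)\to\max\{e,1+\lambda\}e^{-\lambda}$. This is Dance's bound \cite{Dance} for the probability that a sum of independent $[0,1]$-valued variables with mean $\lambda$ is at most $1$. We do not use his result.

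Let us describe the method. After taking complements, the hypothesis says that $[n]$ cannot be packed into $r$ bins. We try to pack it anyway, one vertex at a time, always using the bin in which the vertex has the least influence. The procedure must fail, and we bound the measure by following certain potentials up to the failure. This is a form of the method of conditional expectations \cite{ES}. Our simplest potential is the sum of the measures of $r$ cross intersecting families. Such sums were bounded in other ways by Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}, and by Chang, Liu and Liu \cite{CLL}.

Section~2 introduces the procedure. In Section~3 we prove a general inequality and deduce Theorem~\ref{thm:all}. Theorems~\ref{thm:stab} and \ref{thm:main} are proved in Sections~4 and 5. The last section lists the cases that remain open.

\section{Preliminaries}
Let $s=r-k$ and $x=q/p$. We often use
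\[
kq<1\leq(k+1)q,\qquad (k-1)x<1\leq kx.
\]

\subsection{Complements and shifting}
We may assume that $\FF$ is closed under taking supersets. Then $\DD=\{[n]\setminus F:F\in\FF\}$ is closed under taking subsets, it contains all singletons, and no $r$ of its members cover $[n]$. Let $X\subset[n]$ contain each vertex independently with probability $q$. Then
\[
\mu:=\mu_p(\FF)=\P(X\in\DD).
\]

For $i<j$, the $(i,j)$-shift replaces $i$ by $j$ in each member of $\DD$ that contains $i$ but not $j$, unless the resulting set is already a member. It preserves $\mu$ and the three properties above; see \cite{Fshift}. After finitely many shifts $\DD$ is \emph{shifted}: replacing a vertex of a member by a larger vertex outside it gives a member. Except in Subsection~\ref{unshift}, we assume that $\DD$ is shifted.

\subsection{The procedure}
We have $r$ bins. At time $t$ their contents $A_1,\ldots,A_r\in\DD$ partition $[t]$. We also keep weights $w_j\in(0,1]$ and a random set $Y\subset[t]$, whose elements are chosen independently of each other and of $X$. The \emph{value} of bin $j$ is
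\[
y_j:=w_j\,\P\big(A_j\cup Y\cup(X\setminus[t])\in\DD\big).
\]
Write $y(J)=\sum_{j\in J}y_j$. At time $0$ we have $A_j=Y=\emptyset$, $w_j=1$ and $y_j=\mu$.

Step $t$ leads from time $t-1$ to time $t$. Let $y_j^0$ and $y_j^1$ be the value of bin $j$ conditioned on $t\notin X$ and on $t\in X$, respectively. Put $b_j=y_j^0-y_j^1\geq0$, so that $y_j=y_j^0-qb_j$. Call bin $j$ \emph{open} if $A_j\cup\{t\}\in\DD$, and \emph{closed} otherwise. A closed bin has $y_j^1=0$ and $y_j^0=y_j/p$.

Let $O$ be the set of open bins and let $a=|O|$. If $a=0$, we stop and put $T=t$. This must happen for some $T\leq n$. Otherwise we \emph{choose} an open bin with the smallest $b_j$, denote this minimum by $b$, and put $t$ into the chosen bin.

In an \emph{ordinary} step nothing else is done. The value of the chosen bin becomes $y_j^1$, and every other value becomes $y_j^0$. Only ordinary steps are needed for Theorem~\ref{thm:all}.

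Empty bins are always open. Since $\DD$ is shifted, an open bin stays open at least until it is chosen. Hence $a$ drops by at most one in each step. Let $\tau<T$ be the first step with $a\leq k$; at this step $a=k$. At every step we have
\begin{equation}\label{eq:open}
k-y(O)\geq k-a+aqb.
\end{equation}

Let $f$ be the number of empty bins before a step. If the chosen bin is empty and $f\leq k$, we may declare the step \emph{special}. There are two types.

\smallskip
\emph{Type I ($a>k$).} We put $t$ into $Y$ with probability $\alpha=q-\frac p{a-1}\in[0,q)$, and we multiply the weights of the closed bins by $\frac{a-1}a$. Since $1-\alpha=\frac{pa}{a-1}$, the values of the closed bins do not change. The chosen bin loses $pb$, and each other open bin gains $(q-\alpha)b_j\geq\frac{pb}{a-1}$.

\smallskip
\emph{Type II ($a\leq k$).} Let
\[
G=1+\frac{(1-aq)b}{k-y(O)},
\]
with $G=1$ if $b=0$. We multiply the weights of the closed bins by $\omega_t$, where $\omega_t=pG$ if $t>\tau$, and $\omega_t=kqG$ if $t=\tau$. By \eqref{eq:open} we have $G\leq1+x$, and $G\leq\frac1{kq}$ if $a=k$. Thus $p\leq\omega_t\leq1$.

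\smallskip
For an ordinary step we put $\omega_t=1$. Empty bins always have weight $1$. We record two consequences of shiftedness. First, if the chosen bin $i$ is empty and $z\in A_j$, then replacing $z$ by $t$ gives
\begin{equation}\label{eq:dom}
y_j^0\leq y_i^1+\P(z\in Y)\leq1-b+\P(z\in Y).
\end{equation}
Second, at time $T-1$ no bin can take any further vertex of $[T]$. So at that time
\begin{equation}\label{eq:end}
y_j\leq p\theta_j,\quad\text{where }\theta_j:=w_j\P(Y\subset A_j).
\end{equation}

\subsection{Two potentials}
A prime denotes a quantity after the current step. The first potential is the \emph{excess} $\eta:=y([r])-k$.

\begin{lemma}\label{lem:excess}
\begin{enumerate}
\item[(i)] If $a>k$, then $\eta'\geq\eta$.
\item[(ii)] If $a\leq k$ and the step is ordinary, then $\eta'\geq\eta/p+x(k-a)(1-b)$.
\item[(iii)] If the step is of type II and $t>\tau$, then $\eta'\geq(\omega_t/p)\eta$.
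\end{enumerate}
\end{lemma}
\begin{proof}
For type I, (i) is clear from the definition. In any other step the total value of the open bins changes by at least $(aq-1)b$, which gives (i). The total value $\eta+k-y(O)$ of the closed bins is multiplied by $\omega_t/p$. This gives (iii) by the choice of $G$. For an ordinary step, \eqref{eq:open} gives
\[
\eta'\geq\eta+x(\eta+k-a+aqb)+(aq-1)b=\eta/p+x(k-a)+(ax-1)b.
\]
Since $ax-1\geq-x(k-a)$, we get (ii).
\end{proof}

The following consequence should be compared with \cite{GMPS}.

\begin{lemma}\label{lem:cross}
Let $\DD_1,\ldots,\DD_r$ be non-empty families on a common ground set, each closed under taking subsets. If no sets $D_1\in\DD_1,\ldots,D_r\in\DD_r$ cover the ground set, then $\sum_j\P(X\in\DD_j)\leq\max\{k,rp\}$.
\end{lemma}
\begin{proof}
Run the procedure with ordinary steps, using $\DD_j$ for bin $j$. Lemma~\ref{lem:excess} (i) and (ii) remain valid, with the same proof. So if the sum exceeds $k$, it never decreases. When the procedure stops, every value is at most $p$.
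\end{proof}

For the second potential let $J$ be a set of $m\geq k$ bins. Consider the $m$ coefficients
\[
q,\ qp,\ \ldots,\ qp^{m-k-1},\ \underbrace{p^{m-k}/k,\ \ldots,\ p^{m-k}/k}_{k}.
\]
They are non-increasing and their sum is $1$. Let $\rho(J)$ be the minimum of $\sum_{j\in J}\lambda_jy_j$ over all assignments $(\lambda_j)$ of these coefficients to the bins. The minimum is attained by giving larger coefficients to smaller values. If $m>k$ and $j\in J$, then
\begin{equation}\label{eq:rho}
\rho(J)\leq qy_j+p\rho(J\setminus\{j\}),
\end{equation}
with equality if $y_j$ is the smallest value in $J$.

\begin{lemma}\label{lem:rho}
If $a>k$ and $O\subset J$, then $\rho'(J)\geq\rho(J)$.
\end{lemma}
\begin{proof}
Let $i$ be the chosen bin, and let $(\lambda_j)$ be optimal for the new values.

Suppose first that the step is of type I. The first vertex of each of the first $s$ bins to be used is never in $Y$. By \eqref{eq:dom} these bins have new values at most $y_i'$, and $J$ contains at least $|J|-k$ of them. So we may assume that $\lambda_i$ is the smallest coefficient. Then $\sum_j\lambda_j(y_j'-y_j)\geq0$, as required.

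For an ordinary step we use induction on $|J|$. If $b_j\geq b$ for all $j\in J$, then
\[
\rho(J)\leq\sum_j\lambda_jy_j\leq\rho'(J)-qb+\lambda_ib\leq\rho'(J).
\]
Otherwise let $j\in J$ have the smallest $b_j$. Then $j$ is closed, so $y_j'=b_j$, and this is the smallest new value in $J\setminus\{i\}$. By \eqref{eq:rho} and induction,
\[
\rho(J)\leq pqy_j'+p\rho'(J\setminus\{j\}).
\]
If $y_j'\leq y_i'$, the right-hand side is at most $\rho'(J)$. If $y_j'>y_i'$, it equals
\[
pqy_j'+pqy_i'+p^2\rho'(J\setminus\{i,j\})=\rho'(J)-q^2y_i'.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}
Write $\mu=p^sH$. We may assume that $H>1$, and we do so in this section and whenever its claims are used.

\begin{claim}\label{cl:tau}
At time $\tau$ we have $\eta\geq\omega_\tau(H-1)/q$.
\end{claim}
\begin{proof}
Let $L=\{j_1,\ldots,j_s\}$ be the set of bins closed at step $\tau$. Let $t_1<\cdots<t_s$ be the last steps before $\tau$ at which they were chosen. Bin $j_i$ is closed at steps $t_i+1,\ldots,\tau$, and so $t_s=\tau-1$.

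Each step $t_i$ is ordinary. Otherwise its bin was empty, so $\{t_i,t_i+1\}\notin\DD$. Then no pair in $[t_i+1]$ belongs to $\DD$, and only the $f\leq k$ empty bins were open at step $t_i$. This contradicts $t_i<\tau$.

Let $J_i=[r]\setminus\{j_1,\ldots,j_i\}$ and $t_0=0$. By Lemma~\ref{lem:rho}, $\rho(J_{i-1})$ does not decrease between times $t_{i-1}$ and $t_i$. Applying \eqref{eq:rho} at times $t_1,\ldots,t_s$ we get
\[
\mu\leq\sum_{i=1}^sqp^{i-1}y_{j_i}(t_i)+p^s\,y(O)/k,
\]
where $y_{j}(t)$ is the value at time $t$, and $y(O)$ is taken at time $\tau-1$. Between times $t_i$ and $\tau-1$ the value of bin $j_i$ never decreases, and it is divided by $p$ at each of the steps $t_{i+1},\ldots,t_s$. Put $E=k-y(O)$. It follows that at time $\tau-1$
\[
kx\,y(L)\geq k(H-1)+E.
\]

Step $\tau$ multiplies $y(L)$ by $\omega_\tau/p$, so afterwards
\[
y'(L)\geq\frac{\omega_\tau(H-1)}q+\frac{\omega_\tau E}{kq}.
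\]
Also $k-y'(O)\leq E+(1-kq)b$. This is at most $\omega_\tau E/(kq)$: use \eqref{eq:open} if the step is ordinary, and the definition of $G$ if it is special.
\end{proof}

By Lemma~\ref{lem:excess}, $\eta$ is positive and non-decreasing from time $\tau$ on.

Let $\ell_j$ be the last step at which bin $j$ is chosen, and number the bins so that $T-1=\ell_1>\ell_2>\cdots>\ell_r$. Bin $j$ is closed after step $\ell_j$. So $a\leq i$ at every step $t\geq\ell_i$, and $\tau\leq\ell_k$. At time $T-1$ put $\Theta=\sum_j\theta_j$ and $\theta=\P(Y=\emptyset)$, and let
\[
\Omega_i=\prod_{\ell_i<t<T}\omega_t,\qquad D=\sum_{i=1}^{k-1}x(k-i)\Omega_i,\qquad
\Pi=p\prod_t\frac{\omega_t}p.
\]
The last product is over all steps $t<T$ with $a\leq k$.

\begin{claim}\label{cl:main}
Suppose that the steps $\ell_1,\ldots,\ell_k$ are ordinary. Then $\Pi\geq p^{1-k}$ and
\begin{equation}\label{eq:main}
p(\Theta-\theta D)\geq k+\Pi\,(H-1)/q.
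\end{equation}
\end{claim}
\begin{proof}
Every factor $\omega_t/p$ is at least $1$, and $k$ of them equal $1/p$. So $\Pi\geq p^{1-k}$.

Let $i<k$, and let $w_i$ be the weight of bin $i$ at step $\ell_i$. At this step $1-b\geq y_i^1+1-w_i$. Hence the second term in Lemma~\ref{lem:excess} (ii) is at least $x(k-i)(y_i^1+1-w_i)$. Each later step $t$ multiplies the value of bin $i$ by $\omega_t/p$, and multiplies $\eta$ by at least this factor. Together with Claim~\ref{cl:tau}, this shows that at time $T-1$
\[
\sum_{j=1}^ry_j-k\geq\Pi\,\frac{H-1}q+\sum_{i=1}^{k-1}x(k-i)\big(y_i+\Omega_i(1-w_i)\big).
\]
Since $x(k-i)<1$, by \eqref{eq:end} we may replace each $y_j$ by $p\theta_j$ on both sides. Finally $\theta_i\geq\theta\Omega_iw_i$, so $p\theta_i+\Omega_i(1-w_i)\geq p\theta\Omega_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Use ordinary steps only. Then $\Theta=r$, $\theta=1$ and $D=D_0:=x\binom k2$, and \eqref{eq:main} gives $H-1\leq qp^k(r-r^*)$. If $p\leq\frac12$, then $k=1$ and $r^*=1/p$, so the bound equals $m_r(p)$. In general $r^*\geq(k+1)+\frac{k-1}2$, which gives the last assertion.
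\end{proof}

We note one more fact for later use. If there is exactly one special step and it is of type I, then
\begin{equation}\label{eq:one}
\Theta=1+(a-1)(1-\alpha)+(r-a)p=pr+1.
\end{equation}

\section{Proof of Theorem~\ref{thm:stab}}
Here $k=1$. Call two vertices \emph{adjacent} if they form a pair that is not in $\DD$. The hypothesis says that this graph has no clique of size $r+1$. Apply shifts one at a time. Either we reach a shifted family that still has no such clique, or some shift creates one.

\subsection{The shifted case}
Now $\{r,r+1\}\in\DD$. We assume $H>1$ and show that $H-1\leq(r-1)p^2q-q^3$.

Let $z\geq r$ be the step at which the last empty bin is chosen. We declare it special if $a>1$ at this step. All other steps are ordinary. Since $\{z,z+1\}\in\DD$, this bin is chosen again later, and so $z\leq T-2$.

If $a>1$, then \eqref{eq:main} and \eqref{eq:one} give $H-1\leq q(rp^2-q)$. This suffices because $p^2+q^2\leq q$.

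If $a=1$, then $\tau\leq T-2$, so $\eta\geq(H-1)/q$ at time $T-2$. At that time bin $1$ cannot take both $T-1$ and $T$, so its value is at most $1-q^2$. The other bins can take neither vertex, so their values are at most $p^2$. Thus $(H-1)/q\leq(r-1)p^2-q^2$.

\subsection{A shift creates a clique}\label{unshift}
Suppose that $\DD$ has no clique of size $r+1$, but its $(i,j)$-shift has such a clique $K$. After the shift, a vertex $z\neq i,j$ is adjacent to $i$ exactly when it was adjacent to $i$ or $j$. It is adjacent to $j$ exactly when it was adjacent to both. Hence $i\in K$ and $j\notin K$.

So $Q=K\setminus\{i\}$ is a clique of size $r$ for $\DD$, and each vertex of $Q$ is adjacent to $i$ or $j$. Neither $Q\cup\{j\}$ nor $Q\cup\{i\}$ is a clique. Thus there are distinct $u,v\in Q$ with $\{u,j\},\{v,i\}\in\DD$.

For $S\subset Q\cup\{i,j\}$ let $g(S)$ be the probability that $X\in\DD$, given that $X\cap(Q\cup\{i,j\})=S$. For $z\in Q$ put $g_z=g(\{z\})$ and $h_z=g(\{z,i\})+g(\{z,j\})$. At least one of the two terms of $h_z$ vanishes, so $h_z\leq g_z$. We have
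\[
\mu/p^r\leq1+\sum_{z\in Q}(pq\,g_z+q^2h_z).
\]
The sets $\{u,j\}$, $\{v,i\}$ and $\{z\}$ for $z\in Q\setminus\{u,v\}$ are $r$ members of $\DD$ that cover $Q\cup\{i,j\}$. Apply Lemma~\ref{lem:cross} to the families of their extensions in $\DD$ by the remaining vertices. This gives
\[
h_u+h_v+\sum_{z\neq u,v}g_z\leq\max\{1,rp\}.
\]
Therefore
\[
\mu/p^r\leq1+2pq+q\max\{1,rp\}.
\]
Since $p\leq q$, we have $1+2pq+q\leq1/p$, and also
\[
1+2pq+rpq\leq1+2q^2+rpq=\big(1+(r-1)p^2q-q^3\big)/p.
\]
This completes the proof of Theorem~\ref{thm:stab}. \qed

\section{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:all} we may assume that $k\geq2$. Suppose that $\mu>m_r(p)$. Let
\[
R=\frac{p^{-k}-1}q=\sum_{i=1}^kp^{-i}\leq4k,
\]
and write $c^+=\max\{c,0\}$. Our assumption says that
\begin{equation}\label{eq:ass}
p^{-k}(H-1)/q>(r-R)^+.
\end{equation}
The special steps will make the left-hand side of \eqref{eq:main} too small.

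Fix $1\leq f_0\leq k$. Declare special every step at which the chosen bin is empty and $f\leq f_0$. There is exactly one such step for each $f=1,\ldots,f_0$. Let
\[
\psi(j)=p^{-j}+(r-j)qp^j.
\]

\begin{claim}\label{cl:again}
Suppose that $\psi(j)\leq\max\{p^{-k},1+rq\}$ for $0\leq j<f_0$. Then every bin chosen at a special step is chosen again later. In particular Claim~\ref{cl:main} applies.
\end{claim}
\begin{proof}
Otherwise $\{z,T\}\notin\DD$ for some special step $z$. Let $h\geq z$ be the largest vertex less than $T$ with $\{h,T\}\notin\DD$. No member of $\DD$ contains a vertex of $[h]$ together with another vertex of $[T]$. So each vertex of $[h]$ is alone in its bin, and $r-z+1$ bins were empty at step $z$. Hence $j:=r-h$ satisfies $0\leq j<f_0$.

Each of the other $j$ bins ends with at least two vertices, because it is closed at step $T$. Thus $T-1\geq r+j$, and
\[
\mu\leq p^h+hqp^{T-1}\leq p^r\psi(j)\leq m_r(p),
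\]
a contradiction.
\end{proof}

Since $\psi(0)=1+rq$, the choice $f_0=1$ is always allowed.

\subsection{Case $r\geq5k(k+1)$}\label{sub:r}
Take $f_0=1$. If the special step is of type I, then \eqref{eq:main}, \eqref{eq:one} and \eqref{eq:ass} give $pr+1>r-R$. If it is of type II with factor $\omega\geq p$, then $\Theta\leq k+\omega r$ and $\Pi\geq\omega p^{-k}$, so $p(k+\omega r)>\omega(r-R)$. In both cases $qr<R+k\leq5k$, a contradiction.

\subsection{Case $k$ large}\label{sub:k}
Here $o(1)$ refers to $k\to\infty$, uniformly in $p$, $r$, $n$ and $\DD$. We have $kq=1+o(1)$, $p^{-k}=e+o(1)$, $R=(e-1+o(1))k$ and $D_0=(\frac12+o(1))k$.

Take $f_0=\lfloor3k/4\rfloor$. If $r\leq R$, then
\[
\psi(3k/4)\leq e^{3/4}+(e-\tfrac74)e^{-3/4}+o(1)<2.6<p^{-k}.
\]
As a function of $r$, $\psi(3k/4)$ has slope less than $q$, so it is less than $1+rq$ for $r>R$. Since $\psi$ is convex on $[0,r]$, Claim~\ref{cl:again} applies.

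At each time $t$ define $\theta=\P(Y=\emptyset)$ and $W=\sum_jw_j$. Define $D$ as before, but with the products $\Omega_i$ restricted to steps up to $t$, and put $V=W-D$. These quantities change only at special steps. Initially $\theta V=r-D_0$.

Each bin contains at most one vertex that can lie in $Y$. So at the end $p\Theta\leq\theta W$. Since $qD<1$, \eqref{eq:main} and \eqref{eq:ass} give
\begin{equation}\label{eq:lower}
\theta V\geq k-1+p(r-R)^+\quad\text{at time }T-1.
\end{equation}

Consider a step $t$ of type II. The $a$ open bins are all chosen later, so $\ell_a>t$. The step multiplies by $\omega_t$ the weights of the closed bins and the terms of $D$ with $\ell_i<t$. The remaining part of $V$ is at most $a-\sum_{i=1}^a(1-\frac ik)=\frac{a(a+1)}{2k}$. Hence
\begin{equation}\label{eq:V}
V'\leq V-(1-\omega_t)\Big(V-\frac{a(a+1)}{2k}\Big).
\end{equation}
A step of type I does not increase $V$. So if $V<k-1$ at some time, this remains true until the end, contrary to \eqref{eq:lower}. Thus $V\geq k-1$ at all times, and no step increases $\theta V$.

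\begin{claim}\label{cl:rate}
A special step $t\neq\tau$ multiplies $\theta V$ by at most $1-(c-o(1))/k$, where $c=0.32$ if $f\leq k/2$, and $c=0.18$ otherwise.
\end{claim}
\begin{proof}
First let the step be of type I. Then $t<\ell_k$, so $D=D_0$ and $W\geq(\frac32-o(1))k$. The closed bins have total weight at least $W-a$, so $V'/V\leq1-\frac1a+\frac1W$. Also $\theta'/\theta=\frac{pa}{a-1}$. The product of these two factors is at most
\[
p\Big(1+\frac a{(a-1)W}\Big)\leq1-\frac{1/3-o(1)}k.
\]

Now let the step be of type II. Put $u=(k-f)/k$ and $v=(k-a)/k$. Then $u\geq\frac14$ and $0\leq v\leq u$. We have $1-\omega_t=q(1-\gamma)$, where
\[
\gamma=\frac{G-1}x\leq\frac{(kv+1)b}{k-y(O)}.
\]
By \eqref{eq:V} it suffices to show that $(1-\gamma)\phi(v)\geq c-o(1)$, where $\phi(v)=1-\frac12(1-v)^2$.

\smallskip
\emph{Subcase $b\leq\frac12+q$.} We first show that $1-y_j\geq b/2$ for every non-empty bin $j$. Let $z\in A_j$ and $Z=Y\cup(X\setminus[t])$. The chosen bin is empty, so $b\leq\P(Z\cup\{t\}\notin\DD)$. Split this event according to whether $z\in Y$. By shiftedness,
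\begin{align*}
b&\leq\P(Z\cup\{z\}\notin\DD)+q\,\P(Z\cup\{z,t\}\notin\DD)\\
&\leq(1-y_j^0)+q(1-y_j^1)\leq2(1-y_j).
\end{align*}
There are $k(u-v)$ non-empty open bins, so $k-y(O)\geq kv+k(u-v)b/2$. Hence $1-\gamma\geq\frac{u+v}{u+3v}-o(1)$.

The inequality $\frac{u+v}{u+3v}\phi(v)\geq\frac13$ is equivalent to
\[
u(1+6v-3v^2)\geq3v(1-v)^2.
\]
It holds because $u\geq\frac14$ and
\[
1+6v-3v^2-12v(1-v)^2=(1-3v)^2+12v^2(1-v)\geq0.
\]

\smallskip
\emph{Subcase $b>\frac12+q$.} By \eqref{eq:dom}, every non-empty bin has $y_j^0\leq1-b+q<b$, so it is closed. Thus $v=u$ and $\gamma\leq b+o(1)$. By Claim~\ref{cl:tau} and \eqref{eq:ass},
\[
k+p^{k+1}(r-R)^+\leq k+\eta\leq f+(r-f)(1-b+q).
\]
Since $r-f\leq(R-f)+(r-R)^+$, we obtain
\[
1-b+q\geq\min\Big\{\frac{k-f}{R-f},\,p^{k+1}\Big\}=\min\Big\{\frac u{e-2+u},\,\frac1e\Big\}+o(1).
\]
The last minimum times $\phi(u)$ is increasing in $u$. It exceeds $0.18$ at $u=\frac14$, and it exceeds $0.32$ at $u=\frac12$.
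\end{proof}

By Claim~\ref{cl:rate}, the special steps together multiply $\theta V$ by at most
\[
\exp\big(-\tfrac{0.32}2-\tfrac{0.18}4+o(1)\big)<0.815.
\]
Hence at time $T-1$
\[
\theta V\leq0.815\,(r-D_0)\leq0.815\big((e-\tfrac32+o(1))k+(r-R)^+\big).
\]
Since $0.815(e-\frac32)<0.993$, this contradicts \eqref{eq:lower} once $k$ is at least some absolute constant $k_0$. Together with Subsection~\ref{sub:r}, this proves the theorem for $r\geq r_0:=5k_0(k_0+1)$.

\subsection{Case $r\leq4$}
Theorem~\ref{thm:all} covers everything except $r=4$ and $k=2$. In that case $r^*=2+3x$, so we may also assume that $\frac12\leq x<\frac23$.

Take $f_0=1$. We have $D=x$, $1/p=1+x$ and $R=(1+x)(2+x)$. Put $\delta=4-\Theta-(1-\theta)x$. Then \eqref{eq:main} and \eqref{eq:ass} give
\begin{equation}\label{eq:four}
\delta<\min\{x^2,\,2-3x\}\leq\tfrac13.
\end{equation}
We distinguish three subcases, according to the value of $a$ at the special step. Up to this step we have $Y=\emptyset$.

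\smallskip
\emph{Subcase $a\geq3$.} Here $\Theta=4p+1$ and $1-\theta=\alpha\leq q-\frac p3$. So
\[
\delta\geq\frac{(3x-1)(3-x)}{3(1+x)}\geq x^2.
\]
The last inequality holds because the concave function $10x-3-6x^2-3x^3$ is positive at $x=\frac12$ and at $x=\frac23$.

\smallskip
\emph{Subcase $a=2$.} The empty bin has value at most $1-qb$. By \eqref{eq:dom}, the other open bin has value at most $1-b-qb$. Thus $G\leq\frac2{1+2q}$ and $\omega_t\leq2qG$, and
\[
\delta=2(1-\omega_t)\geq\frac{2(1-2q)}{1+2q}=\frac{2(1-x)}{1+3x}.
\]
This is at least $\frac13$ if $x\leq\frac59$, and at least $2-3x$ if $x\geq\frac59$.

\smallskip
\emph{Subcase $a=1$.} Now $t>\tau$, so $\eta>0$. By \eqref{eq:dom} we have $2\leq1+3p(1-b)$, and so $b\leq\frac12$. By \eqref{eq:open},
\[
\omega_t=pG\leq\frac{p(1+b)}{1+qb}\leq\frac{3p}{2+q}\leq\frac67.
\]
Hence $\delta=3(1-\omega_t)\geq\frac37$.

\smallskip
Each subcase contradicts \eqref{eq:four}. This completes the proof of Theorem~\ref{thm:main}. \qed

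\section{Concluding remarks}
We have not solved Problem~1 of \cite{T} completely, and we have not computed $r_0$. Our proofs give $M_r(p)=m_r(p)$ unless
\[
r\geq5,\qquad 2\leq k<k_0,\qquad\text{and}\qquad r^*<r<5k(k+1).
\]
This leaves finitely many pairs $(r,k)$, for which we have only the upper bound in Theorem~\ref{thm:all}. The procedure applies to these pairs as well, but the estimates in Claim~\ref{cl:rate} are asymptotic.

\begin{prob}
Show that $M_r(p)=m_r(p)$ in the remaining cases.
\end{prob}

Theorem~\ref{thm:stab} is restricted to $p\leq\frac12$, and it would be interesting to extend it.

\begin{prob}
Let $p>\frac12$ and $p^r(1+rq)>p^{r-k}$. Determine the supremum of the measures of the non-trivial $r$-wise intersecting families that are contained in no copy of $\BD_r(n)$.
\end{prob}

\end{document}
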